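\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\bf F}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\ee}{\hfill $\Box$}
\newcommand{\vv}{\par\vspace{2mm}}
\newcommand{\head}[1]{\vv\begin{center}{\bf #1}\end{center}}

\begin{document}

{\footnotesize \noindent Running head: Hyperelliptic class numbers modulo 8 \hfill December 2026

\noindent Math.\ Subj.\ Class.\ (2020): 11R29, 11R58, 14H40}

\vspace{2cm}

\begin{center}
{\Large Hyperelliptic class numbers modulo 8

\vv

and quadratic non-residues}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}

\noindent For a prime number $p>3$ congruent to 3 modulo 4, Wilson's theorem shows that $(\frac{p-1}{2})!\equiv\pm1$ modulo $p$, and in 1828 Dirichlet \cite{Dirichlet} asked for the sign. It is $(-1)^{(h+1)/2}$, where $h$ is the class number of ${\bf Q}(\sqrt{-p})$ (see Mordell \cite{Mordell}). The reason is that the class number formula counts the quadratic non-residues below $p/2$, and the parity of this count is the Legendre symbol of a factorial.

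In this note, the same idea is applied to the quadratic function fields of E.\ Artin \cite{Artin}. Throughout, $q$ is an odd prime power, $e$ is any non-square in $\F_q$, and a {\sl prime} is a monic irreducible polynomial in $\F_q[T]$. For a prime $\p$, let $h(e\p)$ be the class number of the Dedekind ring $\F_q[T,\sqrt{e\p}]$, and let $J(e\p)$ be the Jacobian of the smooth projective model of $y^2=e\p$. We give short proofs of the results of Cornelissen \cite{C}, in the following form.

\vv

{\bf Theorem 1.} \ \ {\sl Let $\p$ be a prime of degree $k$. Then $2\mid h(e\p)\iff 2\mid k$, and $4\mid h(e\p)\iff 4\mid k$.}

\vv

{\bf Theorem 2.} \ \ {\sl For every odd $q$ and every positive multiple $k$ of $4$, there are primes $\p,\p'$ of degree $k$ with
$$h(e\p)\equiv 0,\qquad h(e\p')\equiv 4\pmod 8 .$$
More precisely, the proportion of primes of degree $k$ of either kind differs from $1/2$ by less than $1/q$.}

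\vv

{\bf Corollary 1.} \ \ {\sl The group $J(e\p)(\F_q)$ contains an element of order $2$ exactly when $4\mid\deg\p$. In each degree divisible by $4$, it contains an element of order $4$ for some primes $\p$, but not for all.}

\vv

{\bf Corollary 2.} \ \ {\sl As $\p$ runs through the primes of a given degree divisible by $4$, the type number of the quaternion algebra over $\F_q(T)$ ramified exactly at $\p$ and infinity takes both even and odd values.}

\vv

In \cite{C}, the existence statement in theorem 2 is proved when $q$ is coprime to $k-4$ and exceeds a constant $C_k$, and it is suggested that the first condition is unnecessary. Here both conditions disappear. The original proof is the only earlier one known to us. It uses genus theory and ray class fields to decide whether the ambiguous class is a fourth power, for discriminants of a special shape. To find irreducible discriminants of that shape, it shows that an auxiliary polynomial has symmetric Galois group (by twisted derivatives, Newton polygons, inertia groups and a theorem of Jordan), and then applies an effective Chebotar\"ev theorem.

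We replace these steps by one formula, valid for {\sl every} prime $\p$ of degree $k$ divisible by 4:
$$(-1)^{h(e\p)/4}=\leg{M}{\p},\qquad M=(T^q-T)(T^{q^3}-T)\cdots(T^{q^{k/2-1}}-T).$$
Up to a square, $M$ is the product of all monic polynomials of degree below $k/2$, so it plays the role of $(\frac{p-1}{2})!$. No discriminants have to be constructed: the degree of $M$ is less than half the square root of $q^k$, so that Weil's bound for one quadratic character sum over $\F_{q^k}$ produces both signs. Apart from this bound (a case of the Riemann hypothesis for curves, on which the effective Chebotar\"ev theorem also rests), the two theorems need only quadratic reciprocity and the basic properties of the zeta function.

The ingredients are classical. The class number formula is Artin's, and the product of all monic polynomials of a given degree was computed by Carlitz \cite{Carlitz}. For primes of odd degree, class numbers occur together with polynomial factorials in work of Li and Sha \cite{LS}. Theorem 1 can also be read off from the Galois action on the 2-torsion of the Jacobian (see the introduction of \cite{C}), as can the parities of the coefficients of the zeta function (Costa {\sl et al.} \cite{Costa}, \S 2). The question of governing fields for the 8-rank, raised in \cite{C}, has been studied by Stokvis \cite{Stokvis}; it plays no role here.

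We first express the zeta function through residue symbols. Reducing the class number formula modulo 2 then gives theorem 1, and reducing it modulo 4 gives the displayed formula. The character sum is estimated in the fourth section, and the corollaries are deduced in the fifth.

\head{1. Notations -- The class number formula}

\noindent (1.1) The letter $f$ always denotes a monic polynomial in $\F_q[T]$, possibly $f=1$, and $(\frac{\cdot}{f})$ is the Jacobi symbol. Let $\p$ be a prime of degree $k$. We have $(\frac ef)=(-1)^{\deg f}$. If $k$ is even, then $(\frac{\p}{f})=(\frac f\p)$ by quadratic reciprocity (\cite{Rosen}, chapter 3).

\vv

(1.2) We use the following standard facts on $L=\F_q(T,\sqrt{e\p})$ (\cite{Rosen}, chapters 5 and 14). Its genus is $g=\lfloor (k-1)/2\rfloor$. It has a single place at infinity, of degree $d=1$ for odd $k$ and $d=2$ for even $k$. Its zeta function is $P(u)/((1-u)(1-qu))$, where
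$$P(u)=\sum_{i=0}^{2g}a_iu^i\in{\bf Z}[u],\qquad a_{2g-i}=q^{g-i}a_i\quad(0\le i\le g).$$
Finally, $\#J(e\p)(\F_q)=P(1)$ and $h(e\p)=d\,P(1)$.

\vv

(1.3) A prime $\rr$ is split, inert or ramified in $L$ according as $(\frac{e\p}{\rr})$ is $1$, $-1$ or $0$. So the Euler product of the zeta function is
$$\frac1{1-u^d}\prod_{\rr}\frac1{(1-u^{\deg\rr})(1-(\frac{e\p}{\rr})u^{\deg\rr})}
=\frac1{(1-u^d)(1-qu)}\sum_f\leg{e\p}{f}u^{\deg f},$$
and hence
$$P(u)=\frac{1-u}{1-u^d}\sum_f\leg{e\p}{f}u^{\deg f}.\leqno(1.3.1)$$
Since $\p$ is irreducible, all symbols with $\deg f<k$ are $\pm1$.

\head{2. Proof of theorem 1}

\noindent (2.1) {\sl Odd degree.} \ \ Here $d=1$ and $2g=k-1$. By (1.3.1), each of the $k$ coefficients $a_i$ is a sum of $q^i$ signs, hence odd. So their sum $h(e\p)$ is odd.

\vv

(2.2) {\sl Even degree.} \ \ Now $d=2$ and $g=k/2-1$. By (1.1), formula (1.3.1) reads $P(u)=(1+u)^{-1}\sum_f(\frac f\p)(-u)^{\deg f}$, that is,
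$$a_i=(-1)^i\sum_{\deg f\le i}\leg f\p\qquad(0\le i\le 2g).\leqno(2.2.1)$$
This is a sum of $1+q+\dots+q^i$ signs, so
$$a_i\equiv i+1\pmod 2.\leqno(2.2.2)$$
Pairing $a_i$ with $a_{2g-i}$ in $P(1)$ gives
$$\frac{h(e\p)}2=a_g+\sum_{0\le i<g}(1+q^{g-i})\,a_i.\leqno(2.2.3)$$
The factors $1+q^{g-i}$ are even. Thus $h(e\p)/2$ is an integer congruent to $a_g\equiv k/2$ modulo 2. \ee

\head{3. Proof of theorem 2}

\noindent {\sl In this section and the next, $k$ is divisible by $4$}, so that $g=k/2-1$ is odd. We put
$$[j]=T^{q^j}-T,\qquad M=[1][3][5]\cdots[g].$$

{\bf (3.1) Proposition.} \ \ {\sl Every prime $\p$ of degree $k$ satisfies $(-1)^{h(e\p)/4}=(\frac M\p)$.}

\vv

\noindent {\sl Proof.} \ \ There are $N=1+q+\dots+q^g$ monic polynomials of degree at most $g$. Let $n$ of them be non-residues modulo $\p$. As $g$ is odd, (2.2.1) gives $a_g=2n-N$.

Consider the sum in (2.2.3) modulo 4, using (2.2.2). A term with odd $i$ is a product of two even numbers, and vanishes. In a term with even $i$, the factor $a_i$ is odd and can be dropped, since the other factor is even; and $1+q^{g-i}\equiv q^i+q^{i+1}$, because $q^2\equiv1$. Adding over $i=0,2,\dots,g-1$, we find that the sum is congruent to $N$. Hence $h(e\p)/2\equiv 2n\pmod 4$, and so
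$$(-1)^{h(e\p)/4}=(-1)^n=\prod_{\deg f\le g}\leg f\p.\leqno(3.1.1)$$

The product is evaluated by Carlitz's identity
$$\prod_{\deg f=i}f=\prod_{j=1}^i[j]^{q^{i-j}}.\leqno(3.1.2)$$
To verify it, let $\rr$ be a prime of degree $r$. For $1\le s\le i/r$, exactly $q^{i-rs}$ of the polynomials on the left are divisible by $\rr^s$. On the right, $\rr$ divides $[j]$ exactly once if $r\mid j$, and not at all otherwise. So both sides are monic and contain $\rr$ with exponent $\sum_{1\le s\le i/r}q^{i-rs}$.

The exponents in (3.1.2) are odd, and $\p\nmid[j]$ for $1\le j\le g$. Therefore (3.1.1) equals
$$\prod_{i=1}^g\prod_{j=1}^i\leg{[j]}{\p}=\prod_{j=1}^g\leg{[j]}{\p}^{g+1-j}=\leg M\p,$$
since $g+1-j$ has the parity of $j$. \ee

\vv

(3.2) Let $N_+$ and $N_-$ be the numbers of primes $\p$ of degree $k$ with $(\frac M\p)=1$ and $(\frac M\p)=-1$. By (3.1), they count the primes with $h(e\p)\equiv0$ and $h(e\p)\equiv4$ modulo 8, respectively. Proposition (4.1) below says that both proportions $N_\pm/(N_++N_-)$ differ from $1/2$ by less than $1/q$. As $q\ge3$, both are positive, and theorem 2 follows. \ee

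\head{4. Counting the discriminants}

\noindent We use Weil's bound (\cite{LN}, Theorem 5.41): if $\eta$ is the quadratic character of a finite field $F$ of odd order, with $\eta(0)=0$, and if $G\in F[T]$ is monic and not a square, then
$$\Bigl|\sum_{x\in F}\eta(G(x))\Bigr|\le(\deg G-1)\sqrt{\#F}.$$

{\bf (4.1) Proposition.} \ \ {\sl We have $|N_+-N_-|<\frac2q\,(N_++N_-)$.}

\vv

\noindent {\sl Proof.} \ \ Put $l=k/2$ and $F=\F_{q^k}$. An element of degree $g$ over $\F_q$ is a simple root of $[g]$ and is not a root of $[j]$ for $1\le j<g$. So $M$ has a simple root, and Weil's bound applies to it. Its degree $m=q+q^3+\dots+q^{l-1}$ satisfies $m+1\le(q^l-1)/(q-1)$.

Each prime $\p$ of degree $k$ has $k$ roots $x\in F$. For each of them, $T\mapsto x$ identifies $\F_q[T]/\p$ with $F$, so $(\frac M\p)=\eta(M(x))$. The other elements of $F$ have degree at most $l$ over $\F_q$, so there are at most $q+q^2+\dots+q^l<2q^l$ of them. Hence
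\begin{align*}
k\,(N_++N_-)&>q^{2l}-2q^l,\\
k\,|N_+-N_-|&<\Bigl|\sum_{x\in F}\eta(M(x))\Bigr|+2q^l\le(m+1)\,q^l .
\end{align*}
Dividing, and using $q^l\ge9$ and $q\ge3$, we obtain
$$\frac{|N_+-N_-|}{N_++N_-}<\frac1{q-1}\cdot\frac{q^l-1}{q^l-2}\le\frac8{7(q-1)}<\frac2q.\eqno\Box$$

\vv

(4.2) {\sl Example.} \ \ For $k=4$, formula (2.2.3) gives $h(e\p)=4n$ exactly, where $n$ is the number of $c\in\F_q$ for which $\p(c)$ is a non-square. Over $\F_3$, the primes $T^4+T+2$ and $T^4+T^2+2$ take the values $2,1,2$ and $2,1,1$ at $c=0,1,2$. The class numbers are 8 and 4.

\head{5. Proof of the corollaries}

\noindent Both are deduced from the theorems as in \cite{C}, \S 5.

\vv

(5.1) {\sl Proof of corollary 1.} \ \ By (1.2) and theorem 1, the order $h(e\p)/d$ of $J(e\p)(\F_q)$ is even exactly when $4\mid k$. Suppose that this holds. The geometric points of order 2 correspond, compatibly with the Galois action, to the unordered partitions of the roots of $\p$ into two non-empty sets of even size (see \cite{Costa}, \S 2). Frobenius permutes the roots in a single cycle. If it preserves such a partition, it must exchange the two sets, which therefore alternate along the cycle. So there is only one rational point of order 2, and the 2-primary part of $J(e\p)(\F_q)$ is cyclic. It thus has an element of order 4 if and only if $8\mid h(e\p)$, and theorem 2 applies. \ee

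\vv

(5.2) {\sl Proof of corollary 2.} \ \ For $\p$ of even degree $k$, the type number $t(\p)$ is given by Gekeler's formula (\cite{Gekeler}, as quoted in \cite{C}, (2.2) and (5.2))
$$4\,t(\p)=2\,\frac{q^k-1}{q^2-1}+h(e\p).$$
For the two primes in theorem 2, the difference $t(\p)-t(\p')=(h(e\p)-h(e\p'))/4$ is odd. \ee

\end{document}
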